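\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cG{{\mathcal G}}
\newcommand\cW{{\mathcal W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Polynomial Lie algebras on symmetric powers of hyperelliptic curves\\
and the lifts of the Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all projectable polynomial vector fields on the affine model
$\C^{N+k}$ of the universal bundle of $k$-th symmetric powers of the curves
$Y^2=P(X)$, $\deg P=N$, for all $N\ge3$ and $1\le k\le N$. They are generated by
$k$ commuting vertical fields and a lift of the Witt algebra $\cW_{-1}$. We give
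the generators and their commutators in closed form. For $k=2$ this Lie algebra
was constructed by Buchstaber and Mikhailov. Our main theorem states that the
homogeneous polynomial lift of $\cW_{-1}$ is unique if and only if the genus $g$
satisfies $g\ge\max(k,2)$. There are exactly two lifts for $(N,k)=(3,1)$, exactly
three for $(N,k)=(4,1)$, and uncountably many for $k>g$. This extends the
uniqueness theorems of Buchstaber and Mikhailov to their sharp range and corrects
them for $N=3,4$. For $g\ge\max(k,2)$ every lift, homogeneous or not, is formally
conjugate to the canonical one. As a consequence, for $k\le g$ the bundle has a
flat polynomial logarithmic connection only in genus one.
\end{abstract}

\section*{Introduction}

Consider the hyperelliptic curves
$$
Y^2=P(X)=\prod_{i=1}^N(X-x_i)
$$
of genus $g=\left[\frac{N-1}{2}\right]$. The Lie algebra
$\cW_{-1}=\C[z]\partial_z$ acts on the space of polynomials $P$ by the
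\emph{Newton fields} $\cL_n=\sum x_i^{n+1}\partial_{x_i}$, $n\ge-1$. Buchstaber
and Mikhailov \cite{BM17,BM} lifted this action to the universal curve and to the
universal bundle of symmetric squares. They showed that on the latter the lifted
fields and two commuting vertical fields generate a polynomial Lie algebra in the
sense of \cite{BL02}. Theorems 4 and 6 of \cite{BM} assert that on both bundles
the homogeneous lift is unique. This article treats the $k$-th symmetric power
for every $k\le N$ and finds exactly when uniqueness holds.

The vertical part of the picture is known for all $k$. The coordinates we use go
back to Jacobi and Mumford \cite{Mum}. Vanhaecke \cite{Van} constructed commuting
polynomial Hamiltonian fields on symmetric powers of arbitrary plane curves, and
Buchstaber and Mikhailov developed the theory of such systems in
\cite{BM18,BM21}. Apart from $k\le2$, horizontal fields have been studied for
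$k=g$ and odd $N$, where they differentiate Abelian functions with respect to
parameters. This problem was solved in \cite{FS} for $g=1$ and in \cite{BL08} in
general. Explicit fields were given in \cite{B16} for $g=2$, in \cite{Bun} for
$g=3$, and in \cite{BB23} for every genus. Horizontal fields are determined only
up to vertical ones, and the Witt relations are one of the normalizations in use
(see \cite[Remark 8.2]{Bun}). We know of no earlier result that decides, for
general $k$, whether these relations fix the fields.

In Sections 1--3 we construct the polynomial Lie algebra on the affine model
$M_{N,k}\simeq\C^{N+k}$ of the bundle. We also prove that it is complete: its
generators form a basis of the module of fields tangent to the discriminant, and
they give all projectable fields (see Theorem~\ref{t-alg}).

The main result is the following count of the homogeneous polynomial lifts of
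$\cW_{-1}$ to $M_{N,k}$ (see Theorem~\ref{t-main}):
$$
\begin{tabular}{l|c|c|c|c|}
& $g\ge\max(k,2)$ & $N=3,\ k=1$ & $N=4,\ k=1$ & $k>g$\\ \hline
number of lifts & 1 & 2 & 3 & uncountable
\end{tabular}
$$
For $k=1,2$ this confirms the uniqueness assertions of \cite{BM} when $N\ge5$
and shows that they fail when $N=3,4$. The cases in which they fail are argued in
\cite{BM} only by analogy.

The proof of uniqueness, in Section~4, starts as in \cite{BM} from a count of
degrees and the first nontrivial relation in $\cW_{-1}$. The count leaves three
infinite series, $N-2k=1,2,4$. We settle them for all $k$ at once by restricting
to invariant subvarieties over singular curves, where only one or two points of
the divisor move. Section~5 constructs the remaining lifts. In Section~6 we drop
homogeneity (see Theorem~\ref{t-formal}) and deduce that the vertical terms in
the commutators of horizontal fields cannot be removed when $g\ge\max(k,2)$ (see
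Corollary~\ref{c-flat}).

\section{The Space of Symmetric Powers of Hyperelliptic Curves}

Throughout, $N\ge3$, $1\le k\le N$, and
$$
d=N-2k.
$$
Thus $k\le g$ if and only if $d\ge1$. Let $B=\C^N$ be the space of polynomials
$$
P(z)=z^N+P_1z^{N-1}+\dots+P_N=\prod_{i=1}^N(z-x_i).
$$
We set $A=\C[P_1,\dots,P_N]$, $\Delta=\prod_{i<j}(x_i-x_j)^2$ and
$p_j=\sum_i x_i^j$. A prime denotes the derivative in $z$, and $F\bmod U$ is the
remainder of $F$ on division by a monic polynomial $U$.

\begin{Def}
The variety $M=M_{N,k}$ consists of the triples $(U,V,W)$ of polynomials in $z$
such that
$$
U=z^k+U_1z^{k-1}+\dots+U_k,\qquad V=V_1z^{k-1}+\dots+V_k,\qquad
P=V^2+UW\in B.
$$
We denote by $R$ its coordinate ring and by $\pi\colon M\to B$ the map
$(U,V,W)\mapsto P$.
\end{Def}

\begin{Lem}\label{l-coord}
The functions $U_1,\dots,U_k$, $V_1,\dots,V_k$, $P_1,\dots,P_{N-k}$ identify $M$
with $\C^{N+k}$.
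\end{Lem}

\begin{proof}
Write $P=P^++P^-$, where $P^-=P_{N-k+1}z^{k-1}+\dots+P_N$. The polynomial $U$
divides $P-V^2$ if and only if $P^-=(V^2-P^+)\bmod U$, and then $W=(P-V^2)/U$.
Since $U$ is monic, both formulas are polynomial in the stated functions.
\end{proof}

If $U$ has simple roots $X_1,\dots,X_k$ and $Y_a=V(X_a)$, then $Y_a^2=P(X_a)$.
Conversely, $k$ points of the curve with distinct abscissas determine $U$, and
they determine $V$ by interpolation. So the open part of $M$ where both $P$ and
$U$ have simple roots is the universal bundle of $k$-th symmetric powers, with
the divisors having two equal abscissas removed. For $k=2$ it is the space
$\mathcal E^2_{N,0}$ of \cite{BM}.

Let $M^\circ\subset M$ be the dense open set where $PU$ has simple roots. On it
$x_1,\dots,x_N,X_1,\dots,X_k$ are local coordinates, and we check polynomial
identities in these coordinates. We regard $A$ as a subring of $R$ and use the
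grading
$$
\deg z=\deg x_i=\deg X_a=2,\quad \deg Y_a=N,\quad \deg U_j=\deg P_j=2j,\quad
\deg V_j=d+2j.
$$
Vector fields are polynomial unless stated otherwise. A field on $M$ is
\emph{projectable} if it maps $A$ into $A$, and \emph{vertical} if it annihilates
$A$.

\begin{Lem}\label{l-Z}
The set $Z\subset M$ where $U$, $V$ and $W$ have a common root has codimension at
least two.
\end{Lem}

\begin{proof}
The set $Z$ is closed and lies in the hypersurface $H$ where $U$ and $V$ have a
common root $c$. The equations $U(c)=V(c)=0$ can be solved for $U_k$ and $V_k$,
so $H$ is the image of an affine space and is irreducible. Take $P$ with simple
roots and $k$ points of its curve with distinct abscissas, one of them a branch
point. This gives a point of $H$. It is not in $Z$, because a common root of
$U,V,W$ is a multiple root of $P$.
\end{proof}

\section{Commuting Vector Fields on Symmetric Powers}

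Let $E_j(z)=z^{j-1}+U_1z^{j-2}+\dots+U_{j-1}$, so that
$\frac{U(z)-U(t)}{z-t}=\sum_{j=1}^kE_j(z)t^{k-j}$. On $M^\circ$ we introduce
vertical fields and 1-forms
\begin{equation}\label{e-D}
D_j=\sum_{a=1}^k\frac{2Y_aE_j(X_a)}{U'(X_a)}\,\partial_{X_a},\quad j=1,\dots,k,
\qquad
\omega_s=\sum_{a=1}^k\frac{s(X_a)\,dX_a}{2Y_a},\quad s\in R[z].
\end{equation}
The degree of $D_j$ is $d+2j-2$. Lagrange interpolation gives
\begin{equation}\label{e-dual}
\sum_{j=1}^k\omega_s(D_j)\,z^{k-j}=s\bmod U.
\end{equation}
In particular, $\omega_{z^{k-i}}(D_j)=\delta_{ij}$. The next lemma is due to
Vanhaecke \cite{Van}; we include the short proof.

\begin{Lem}\label{l-D}
The fields $D_j$ are polynomial and commute. They act by
\begin{equation}\label{e-DUV}
D_jP=0,\qquad D_jU=-2VE_j\bmod U,\qquad D_jV=WE_j\bmod U.
\end{equation}
\end{Lem}

\begin{proof}
Both sides of the last two formulas have degree less than $k$, so it is enough to
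compare their values at $X_a$. Differentiating $U(X_a)=0$ gives the formula for
$U$. Next, $D_jY_a=P'(X_a)E_j(X_a)/U'(X_a)$ and
$P'(X_a)=2Y_aV'(X_a)+U'(X_a)W(X_a)$. Hence differentiating $V(X_a)=Y_a$ gives the
formula for $V$. The $D_j$ commute because the dual forms $\omega_{z^{k-j}}$ are
closed on the fibres of $\pi$.
\end{proof}

For fixed $P_1,\dots,P_{N-k}$ the $D_j$ are the Hamiltonian fields of the
functions $P_{N-k+j}$ for the bracket $\{X_a,Y_b\}=\delta_{ab}$. They define the
integrable polynomial systems on $\mathbb R^{2k}$ studied in \cite{Van,BM21}.

\begin{Lem}\label{l-vol}
The volume form $\Omega$ in the coordinates of Lemma~\ref{l-coord} satisfies
\begin{equation}\label{e-vol}
\Omega=\pm\, dP_1\wedge\dots\wedge dP_N\wedge\omega_{z^{k-1}}\wedge\dots\wedge
\omega_{z^0}.
\end{equation}
The map $\pi$ is a submersion outside $Z$, and $\Delta$ has no multiple factors
in $R$.
\end{Lem}

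\begin{proof}
Modulo the forms $dX_a$ and $dP_1,\dots,dP_{N-k}$ we have
$$
dY_a\equiv\sum_jX_a^{k-j}dV_j,\qquad
2Y_a\,dY_a\equiv\sum_jX_a^{k-j}dP_{N-k+j}.
$$
Hence $\bigwedge dV_j\equiv\bigwedge dP_{N-k+j}\big/\prod 2Y_a$. Also
$\bigwedge dU_j=\pm\prod_{a<b}(X_a-X_b)\bigwedge dX_a$. This proves
(\ref{e-vol}).

The contraction of $\Omega$ with $D_1,\dots,D_k$ is therefore
$\pm dP_1\wedge\dots\wedge dP_N$. So $\pi$ is a submersion wherever the $D_j$ are
independent. Suppose that $\sum c_jD_j$ vanishes at a point outside $Z$, and put
$E=\sum c_jE_j$. By (\ref{e-DUV}), $U$ divides $VE$ and $WE$. Hence $U$ divides
$E$, so $E=0$ and all $c_j=0$.

Finally, $\Delta$ is irreducible in $A$. By Lemma~\ref{l-Z}, $\pi$ is a
submersion at a general point of each component of $\{\Delta=0\}\subset M$. Thus
$\Delta$ vanishes on each component to the first order.
\end{proof}

\section{Newton Vector Fields and the Polynomial Lie Algebra}

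For $f\in\C[z]$ we define fields on $B$ and on $M^\circ$ by
\begin{equation}\label{e-L}
\cL(f)=\sum_{i=1}^Nf(x_i)\partial_{x_i},\qquad
L(f)=\sum_{i=1}^Nf(x_i)\partial_{x_i}+\sum_{a=1}^kf(X_a)\partial_{X_a}.
\end{equation}
We write $\cL_n=\cL(z^{n+1})$ and $L_n=L(z^{n+1})$ for $n\ge-1$. These fields
have degree $2n$, the field $2L_0$ is the Euler field, and
\begin{equation}\label{e-witt}
[L_m,L_n]=(n-m)L_{m+n}.
\end{equation}
We extend $f\mapsto L(f)$ to an $R$-linear map on $R[z]$. Formula (\ref{e-L})
remains valid, so
\begin{equation}\label{e-ker}
L(f)=0\quad\Longleftrightarrow\quad PU \text{ divides } f.
\end{equation}
Put $\Gamma_f(z)=\sum_i\frac{f(z)-f(x_i)}{z-x_i}$ and $\Tr F=\sum_aF(X_a)$. For
$f\in\C[z]$ and $F\in R[z]$ we have $\Gamma_f\in A[z]$ and $\Tr F\in R$.

\begin{Lem}\label{l-L}
For $f\in\C[z]$ the field $L(f)$ is polynomial and projects to $\cL(f)$. It acts
by
\begin{equation}\label{e-LUV}
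L(f)P=P\Gamma_f-fP',\quad L(f)U=-fU'\bmod U,\quad
L(f)V=\bigl(\tfrac12V\Gamma_f-fV'\bigr)\bmod U.
\end{equation}
\end{Lem}

\begin{proof}
The first formula is a rewriting of $L(f)P=-\sum_i f(x_i)P/(z-x_i)$. Together with
$Y_a^2=P(X_a)$ it gives $L(f)Y_a=\frac12Y_a\Gamma_f(X_a)$. Now differentiate
$U(X_a)=0$ and $V(X_a)=Y_a$.
\end{proof}

\begin{Lem}\label{l-comm}
For $f\in\C[z]$ and $s\in R[z]$,
\begin{gather}
[L(f),D_j]=\sum_{i=1}^kb_{ij}D_i,\quad\text{where}\quad
\sum_{j=1}^kb_{ij}z^{k-j}=\bigl(\tfrac12z^{k-i}\Gamma_f-(z^{k-i}f)'\bigr)\bmod U,
\label{e-LD}\\
L(Ps)=\frac12\sum_{j=1}^k\Tr\bigl(z^{k-j}sV\bigr)D_j.\label{e-red}
\end{gather}
\end{Lem}

\begin{proof}
Both left-hand sides are vertical, and a vertical field $\xi$ equals
$\sum_i\omega_{z^{k-i}}(\xi)D_i$. For $r=z^{k-i}$ the Lie derivative of
$\omega_r$ along $L(f)$ is $\omega_{\tilde r}$, where
$\tilde r=(rf)'-\frac12r\Gamma_f$. Since $\omega_r(D_j)$ is constant,
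$b_{ij}=-\omega_{\tilde r}(D_j)$, and (\ref{e-dual}) gives (\ref{e-LD}). Formula
(\ref{e-red}) follows from $L(Ps)X_a=Y_a^2s(X_a)$.
\end{proof}

Dividing $z^{n+1}$ by $P$ and applying (\ref{e-red}) expresses every $L_n$
through $L_{-1},\dots,L_{N-2}$ and $D_1,\dots,D_k$.

We shall use Saito's criterion \cite{Sa}. Let $h$ be a polynomial on $\C^m$
without multiple factors. A field $\theta$ is \emph{tangent} to $\{h=0\}$ if $h$
divides $\theta h$. If $m$ tangent fields have determinant $\pm h$, then they
form a basis of the module of all tangent fields. On $B$ we have
$$
\cL(f)\Delta=2\Delta\sum_{i<j}\frac{f(x_i)-f(x_j)}{x_i-x_j},\qquad
\det(\cL_nP_j)_{-1\le n\le N-2,\ 1\le j\le N}=\pm\Delta,
$$
the determinant being a product of two Vandermonde determinants. So
$\cL_{-1},\dots,\cL_{N-2}$ form a basis of the $A$-module $\cG(B)$ of fields
tangent to the discriminant.

\begin{The}\label{t-alg}
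Let $N\ge3$ and $1\le k\le N$.

\textup{1.} The fields $L_{-1},\dots,L_{N-2},D_1,\dots,D_k$ have determinant
$\pm\Delta$. They form a basis of the $R$-module of all fields on $M=\C^{N+k}$
tangent to $\{\Delta=0\}$. The structure of this polynomial Lie algebra is given
by $[D_i,D_j]=0$ and formulas \eqref{e-DUV}, \eqref{e-witt} and
\eqref{e-LUV}--\eqref{e-red}.

\textup{2.} The module of vertical fields is $\bigoplus_jRD_j$, and the Lie
algebra of all projectable fields is
$$
\cG(M)=\bigoplus_{n=-1}^{N-2}AL_n\ \oplus\ \bigoplus_{j=1}^kRD_j.
$$
\end{The}

\begin{proof}
The fields are tangent to $\{\Delta=0\}$, and by (\ref{e-vol}) their determinant
is $\pm\det(\cL_nP_j)=\pm\Delta$. Lemma~\ref{l-vol} and Saito's criterion give
statement 1. A vertical field is tangent to $\{\Delta=0\}$. Its coefficients at
the $L_n$ vanish, because $\cL_{-1},\dots,\cL_{N-2}$ are independent.

Let a field $\xi$ project to a field $\zeta$ on $B$. Take $P=(z-c)^2Q$, where $Q$
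has simple roots and $Q(c)\neq0$. Choose $k-1$ points with distinct abscissas on
the curve $Y^2=Q(X)$ and multiply the corresponding triple by $z-c$; for $k=1$
the triple is $(1,0,Q)$. We obtain a point of $\pi^{-1}(P)$ with
$U(c)=V(c)=W(c)=0$. At this point the polynomial
$\zeta P=2V\,\xi V+W\,\xi U+U\,\xi W$ vanishes at $z=c$. This is the equation of
the tangent hyperplane to the discriminant at $P$. Such $P$ are dense in the
discriminant, so $\zeta\in\cG(B)$. Thus $\zeta=\sum a_n\cL_n$ with $a_n\in A$,
and $\xi-\sum a_nL_n$ is vertical.
\end{proof}

\begin{Rem}
For $k=2$ the fields $2L_n$, $D_1$ and $-D_2$ are the fields $L^0_{2n}$,
$\cL^*_{N-4}$ and $\cL^*_{N-2}$ of \cite{BM}, and Theorem~\ref{t-alg} contains
the polynomial Lie algebra constructed there. Statement 1 says that the preimage
of the discriminant is a free divisor. General criteria for such preimages to be
free are given in \cite{BP}.
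\end{Rem}

\section{Uniqueness of the Lift of the Witt Algebra}

\begin{Def}
A \emph{lift} of $\cW_{-1}$ is a sequence of polynomial fields $\Lambda_n$,
$n\ge-1$, on $M$ such that $\Lambda_n$ projects to $\cL_n$ and
$[\Lambda_m,\Lambda_n]=(n-m)\Lambda_{m+n}$. It is \emph{homogeneous} if
$\Lambda_n$ is homogeneous of degree $2n$ for all $n$. The lift $(L_n)$ is called
\emph{canonical}.
\end{Def}

In any lift, $\Lambda_1$ and $\Lambda_2$ determine the subsequent fields and are
subject to a relation:
\begin{equation}\label{e-rel}
\Lambda_3=[\Lambda_1,\Lambda_2],\quad \Lambda_4=\tfrac12[\Lambda_1,\Lambda_3],\quad
\Lambda_5=\tfrac13[\Lambda_1,\Lambda_4];\qquad \Lambda_5=[\Lambda_2,\Lambda_3].
\end{equation}
We say that a pair of fields $\Lambda_1,\Lambda_2$ \emph{satisfies}
(\ref{e-rel}) if the last equality holds for the fields defined by the first
three.

In this section $d\ge1$, so all coordinates on $M$ have positive degree. We set
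$u=-U_1=\sum X_a$.

\begin{Lem}\label{l-deg}
In a homogeneous lift $\Lambda_{-1}=L_{-1}$ and $\Lambda_0=L_0$. If $d=3$ or
$d\ge5$, the lift is canonical. In the other cases there are constants
$\alpha,\beta,\gamma,\delta$ such that
\begin{equation}\label{e-ans}
\begin{array}{lll}
d=1:&\Lambda_1=L_1,&\Lambda_2=L_2+\frac12\beta V_1D_1;\\[3pt]
d=2:&\Lambda_1=L_1+\frac12\alpha D_1,\quad&
\Lambda_2=L_2+\frac12(\beta u+\gamma p_1)D_1+\frac12\delta D_2;\\[3pt]
d=4:&\Lambda_1=L_1,&\Lambda_2=L_2+\frac12\beta D_1.
\end{array}
\end{equation}
The term with $\delta$ is absent for $k=1$. For $d=2$ the constants satisfy
\begin{equation}\label{e-lin}
k\beta+N\gamma-(k-1)\delta=3\alpha.
\end{equation}
\end{Lem}

\begin{proof}
By Theorem~\ref{t-alg}, $\Lambda_n-L_n=\sum c_jD_j$, where $c_j\in R$ is
homogeneous of degree $2n-d-2j+2$. The elements of $R$ of degree $0$ are
constants, and those of degree $2$ are combinations of $u$ and $p_1$. For odd $d$
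the lowest odd degree in $R$ is $d+2$, and its elements are the multiples of
$V_1$. Listing the possibilities for $n\le2$ gives all the assertions except
(\ref{e-lin}).

By (\ref{e-LD}), $[L_{-1},D_1]=0$ and $[L_{-1},D_2]=-(k-1)D_1$. Also $L_{-1}u=k$
and $L_{-1}p_1=N$. So (\ref{e-lin}) is the relation
$[\Lambda_{-1},\Lambda_2]=3\Lambda_1$.
\end{proof}

The next lemma makes the remaining problem independent of $k$.

\begin{Lem}\label{l-res}
Let $1\le\kappa\le k$. If the fields \eqref{e-ans} satisfy \eqref{e-rel} on
$M_{N,k}$, then the fields given by the same formulas and the same constants
satisfy \eqref{e-rel} on $M_{d+2\kappa,\kappa}$.
\end{Lem}

\begin{proof}
Put $m=k-\kappa$ and consider the embedding
$$
\iota\colon M_{d+2\kappa,\kappa}\to M_{N,k},\qquad
(U,V,W)\mapsto(z^mU,z^mV,z^mW).
$$
It sends $P$ to $z^{2m}P$ and preserves $u$, $p_1$ and $V_1$. We use the identity
$(z^mF)\bmod z^mU=z^m(F\bmod U)$.

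Let $f=z^{n+1}$ with $n\ge0$. Replacing $P$ by $z^{2m}P$ adds $2mf/z$ to
$\Gamma_f$. In (\ref{e-LUV}) this term cancels against the derivatives of
$z^{2m}$ and $z^m$. The extra term $-mz^m(f/z)U$ in the formula for $U$ is
divisible by $z^mU$. So $L_n$ is tangent to the image of $\iota$ and restricts to
$L_n$.

The polynomial $E_j$ formed from $z^mU$ equals the one formed from $U$ if
$j\le\kappa$, and it is divisible by $U$ if $j>\kappa$. By (\ref{e-DUV}), $D_j$
restricts to $D_j$ for $j\le\kappa$ and to zero for $j>\kappa$. Restriction to an
invariant subvariety preserves commutators.
\end{proof}

For $\kappa=1$ we shall expand the fields at $X=\infty$. Let $I\subset A$ be the
ideal generated by $p_1^2$ and all homogeneous elements of degree at least $6$.
Then $1,p_1,p_2$ is a basis of $A/I$.

\begin{Lem}\label{l-inf}
Let $\Lambda_n=\cL_n+F_n\partial_X$, $n=1,2$, be homogeneous derivations of
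degree $2n$ of the ring $A((X^{-1}))$ that satisfy \eqref{e-rel}. Write
$$
F_n\equiv c_nX^{n+1}+e_np_1X^n+h_np_2X^{n-1}\pmod I.
$$
Then
\begin{equation}\label{e-c}
c_1c_2(c_2-c_1^2)=0.
\end{equation}
If $c_1c_2\ne0$, then also
\begin{equation}\label{e-eh}
2e_2=3c_1e_1,\qquad 3h_2=4c_1h_1+2e_1.
\end{equation}
\end{Lem}

\begin{proof}
Define $F_n,c_n,e_n,h_n$ for $n=3,4,5$ in the same way. We have
$$
[\Lambda_m,\Lambda_n]X=F_m\partial_XF_n-F_n\partial_XF_m+\cL_mF_n-\cL_nF_m.
$$
The fields $\cL_m$ with $m\ge1$ preserve $I$, and their only nonzero action on
the basis of $A/I$ is $\cL_1p_1=p_2$. So for $n=2,3,4$ the equality
$(n-1)\Lambda_{n+1}=[\Lambda_1,\Lambda_n]$ gives $c_{n+1}=c_1c_n$ and
\begin{align*}
(n-1)e_{n+1}&=(n-2)c_1e_n+nc_ne_1,\\
(n-1)h_{n+1}&=(n-3)c_1h_n+(n+1)c_nh_1+e_n.
\end{align*}
Hence $c_3=c_1c_2$, $c_5=c_1^3c_2$, and
\begin{align*}
e_3&=2c_2e_1,& e_4&=\tfrac52c_1c_2e_1,& e_5&=3c_1^2c_2e_1,\\
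h_3&=3c_2h_1-c_1h_2+e_2,& h_4&=2c_1c_2h_1+c_2e_1,&
3h_5&=7c_1^2c_2h_1+\tfrac72c_1c_2e_1.
\end{align*}
The equality $\Lambda_5=[\Lambda_2,\Lambda_3]$ gives
$$
c_5=c_2c_3,\qquad e_5=2c_3e_2,\qquad h_5=3c_3h_2-c_2h_3.
$$
Comparing the two values of $c_5$, $e_5$ and $h_5$, we obtain (\ref{e-c}) and
$$
c_1c_2(3c_1e_1-2e_2)=0,\qquad
c_2\bigl((7c_1^2+9c_2)h_1-12c_1h_2+\tfrac72c_1e_1+3e_2\bigr)=0.
$$
If $c_1c_2\ne0$, then $c_2=c_1^2$ and $e_2=\frac32c_1e_1$. The last equation
becomes $4c_1(4c_1h_1-3h_2+2e_1)=0$.
\end{proof}

\begin{Lem}\label{l-one}
Suppose that the fields \eqref{e-ans} satisfy \eqref{e-rel}.

\textup{1.} If $d=4$, then $\beta=0$.

\textup{2.} If $d=1$, then $\beta=0$ or $\beta=-1$.

\textup{3.} If $d=2$, then $\alpha=\beta=\gamma=0$ or $(\alpha,\beta)=\pm(1,-1)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{l-res} we may assume that $k=1$ and $N=d+2$. Then $u=X$, $V_1=Y$ and
$D_1X=2Y$. For $d=1$ we have $F_1=X^2$ and $F_2=X^3+\beta P(X)$. So $c_1=1$ and
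$c_2=1+\beta$, and (\ref{e-c}) gives statement 2.

For even $N$ and each $\varepsilon=\pm1$, the substitution
$Y=\varepsilon\sqrt{P(X)}$ embeds $R$ in $A((X^{-1}))$. For $d=4$ we have
$F_1=X^2$ and $F_2=X^3+\beta Y$, so $c_1=1$ and $c_2=1+\varepsilon\beta$.
Equation (\ref{e-c}) for both signs gives $\beta=0$.

Let $d=2$. Then
$$
F_1=X^2+\alpha Y,\quad F_2=X^3+(\beta X+\gamma p_1)Y,\quad
Y\equiv\varepsilon\bigl(X^2-\tfrac12p_1X-\tfrac14p_2\bigr)\pmod I.
$$
With $a=\varepsilon\alpha$ and $b=\varepsilon\beta$ we obtain
$$
c_1=1+a,\quad e_1=-\tfrac a2,\quad h_1=-\tfrac a4,\qquad
c_2=1+b,\quad e_2=\varepsilon\gamma-\tfrac b2,\quad h_2=-\tfrac b4.
$$
Suppose that $c_1c_2\ne0$ for some $\varepsilon$. Then (\ref{e-c}) gives
$b=2a+a^2$, and the second equation in (\ref{e-eh}) gives $\frac34b=2a+a^2$. So
$b=0$ and $a\in\{0,-2\}$. If $a=-2$, the opposite sign has $(c_1,c_2)=(3,1)$,
contrary to (\ref{e-c}). Thus $\alpha=\beta=0$, and the first equation in
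(\ref{e-eh}) gives $\gamma=0$.

If $c_1c_2=0$ for both signs, then
$(1+\alpha)(1+\beta)=(1-\alpha)(1-\beta)=0$, that is, $(\alpha,\beta)=\pm(1,-1)$.
\end{proof}

A second moving point rules out the nonzero solutions.

\begin{Lem}\label{l-two}
Let $k\ge2$. The fields \eqref{e-ans} do not satisfy \eqref{e-rel} if $d=1$ and
$\beta=-1$, or if $d=2$ and $(\alpha,\beta)=\pm(1,-1)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{l-res} we may assume that $k=2$ and $N=d+4$. The fields $\cL_1$ and
$\cL_2$ vanish at $P=z^N$, so $\Lambda_1$ and $\Lambda_2$ are tangent to the
fibre over this point. We work on the part of the fibre where $X=X_1$ and
$\eta=X_2$ are distinct and nonzero. There $X,\eta$ are local coordinates,
$Y_a^2=X_a^N$, and
$$
L_nX_a=X_a^{n+1},\quad D_1X=\frac{2Y_1}{X-\eta},\quad
D_1\eta=-\frac{2Y_2}{X-\eta},\quad D_2X=-\eta D_1X,\quad D_2\eta=-XD_1\eta.
$$
We expand the fields for small $\eta$ and assign weight $w$ to the terms
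$\eta^w\varphi(X)\partial_X$ and $\eta^{w+1}\varphi(X)\partial_\eta$. Weights add
under the commutator.

Let $d=1$. Take $Y_1=X^{5/2}$ and $Y_2=\eta^{5/2}$. Since
$V_1=(Y_1-Y_2)/(X-\eta)$, we have $\Lambda_1=X^2\partial_X+\eta^2\partial_\eta$ and
\begin{align*}
\Lambda_2&=\Bigl(X^3-\frac{Y_1(Y_1-Y_2)}{(X-\eta)^2}\Bigr)\partial_X+
\Bigl(\eta^3+\frac{Y_2(Y_1-Y_2)}{(X-\eta)^2}\Bigr)\partial_\eta\\
&=-2\eta X^2\partial_X+X^{1/2}\eta^{5/2}\partial_\eta+(\text{weight}\ge2).
\end{align*}
All terms of $\Lambda_2$ and $\Lambda_3$ have weight at least $1$, so all terms of
$[\Lambda_2,\Lambda_3]$ have weight at least $2$. But the part of weight $3/2$ in
$6\Lambda_5=(\ad\Lambda_1)^3\Lambda_2$ is
$$
(\ad X^2\partial_X)^3\bigl(X^{1/2}\eta^{5/2}\partial_\eta\bigr)=
\tfrac{15}8X^{7/2}\eta^{5/2}\partial_\eta\neq0.
$$

Let $d=2$, so that $\alpha=\pm1$ and $\beta=-\alpha$. Take $Y_1=-\alpha X^3$ and
$Y_2=\alpha\eta^3$. Since $p_1=0$ on the fibre,
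\begin{align*}
\Lambda_1X&=X^2-\frac{X^3}{X-\eta}=O(\eta),&
\Lambda_1\eta&=\eta^2-X^{-1}\eta^3+O(\eta^4),\\
\Lambda_2X&=2X^3+O(\eta),&
\Lambda_2\eta&=(2+\alpha\delta)\eta^3+O(\eta^4).
\end{align*}
The terms of $\Lambda_1$ have weight at least $1$ and those of $\Lambda_2$ have
weight at least $0$. So the terms of $\Lambda_5$ have weight at least $3$, and
$\Lambda_5\eta=O(\eta^4)$. On the other hand, $\Lambda_3X=O(\eta)$ and
$$
\Lambda_3\eta=-2X\eta^3+O(\eta^4),\qquad
[\Lambda_2,\Lambda_3]\eta=-4X^3\eta^3+O(\eta^4).
$$
In both cases $\Lambda_5\ne[\Lambda_2,\Lambda_3]$.
\end{proof}

\begin{The}\label{t-uniq}
If $g\ge\max(k,2)$, the canonical lift is the only homogeneous lift of
$\cW_{-1}$ to $M_{N,k}$. For $(N,k)=(3,1)$ there is at most one other, with
$\beta=-1$. For $(N,k)=(4,1)$ there are at most two others, with
$(\alpha,\beta,\gamma)=\pm(1,-1,1)$.
\end{The}

\begin{proof}
Lemmas \ref{l-deg} and \ref{l-one} settle all cases except $d=1,2$. Let $d=1$ or
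$2$. If $k\ge2$, Lemmas \ref{l-one} and \ref{l-two} show that those of
$\alpha,\beta,\gamma$ which occur are zero. For $d=2$, equation (\ref{e-lin}) then
gives $\delta=0$. So $\Lambda_n=L_n$ for $n\le2$, and hence for all $n$. If $k=1$,
then $N=3$ or $4$, and the possible constants are given by Lemma~\ref{l-one} and
(\ref{e-lin}).
\end{proof}

\section{Examples of Noncanonical Lifts}

\begin{Def}
A \emph{logarithmic connection} on $M$ is an $A$-linear map
$\nabla\colon\cG(B)\to\cG(M)$ such that $\nabla\zeta$ projects to $\zeta$ for all
$\zeta$. It is \emph{flat} if it preserves commutators.
\end{Def}

The expression $[\nabla\zeta_1,\nabla\zeta_2]-\nabla[\zeta_1,\zeta_2]$ is
$A$-bilinear, so it is enough to check flatness on the basis
$\cL_{-1},\dots,\cL_{N-2}$. A flat connection gives the lift
$\Lambda_n=\nabla\cL_n$, $n\ge-1$.

\subsection{The case $N=3$, $k=1$}

Put $\nabla\cL_n=L_n$ for $n=-1,0,1$. These three fields span a Lie algebra
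$\mathfrak{sl}_2$, so $\nabla$ is flat. It corresponds to the classical fields of
Frobenius and Stickelberger \cite{FS}. The polynomial $z^3-P$ has degree at most
$2$ and takes the values $x_i^3$ at the roots of $P$. Hence by (\ref{e-red})
$$
\nabla\cL_2=L(z^3-P)=L_2-\tfrac12YD_1.
$$
This gives the homogeneous lift with $\beta=-1$.

\subsection{The case $N=4$, $k=1$}

Let $\nabla\cL_n=\Lambda_n$ for $-1\le n\le2$, where $\Lambda_{-1}=L_{-1}$,
$\Lambda_0=L_0$ and
$$
\Lambda_1=L_1+\tfrac12D_1,\qquad \Lambda_2=L_2+\tfrac12(p_1-X)D_1.
$$
The commutators with $\Lambda_0$ are the required ones by homogeneity. Those with
$\Lambda_{-1}$ are the required ones because $[L_{-1},D_1]=0$ and (\ref{e-lin})
holds. It remains to compare $[\Lambda_1,\Lambda_2]$ with
$$
\nabla\cL_3=p_1\Lambda_2-P_2\Lambda_1-P_3\Lambda_0-P_4\Lambda_{-1}.
$$
Both fields project to $\cL_3$, so it is enough to apply them to $X$. We have
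$P_2=\frac12(p_1^2-p_2)$, $\Lambda_1p_1=p_2$ and
\begin{align*}
\Lambda_1X&=X^2+Y,& 2\Lambda_1Y&=(4X+p_1)Y+P'(X),\\
\Lambda_2X&=X^3+(p_1-X)Y,& 2\Lambda_2Y&=(4X^2+p_1X+p_2)Y+(p_1-X)P'(X).
\end{align*}
These formulas give
$$
[\Lambda_1,\Lambda_2]X=X^4-P(X)+\bigl(\tfrac12(p_1^2+p_2)-p_1X\bigr)Y
=(\nabla\cL_3)X.
$$
So $\nabla$ is flat, and it gives the homogeneous lift with
$(\alpha,\beta,\gamma)=(1,-1,1)$. The involution $Y\mapsto-Y$ preserves the $L_n$
and changes the sign of $D_1$. It transforms this lift into the one with the
opposite constants.

\subsection{The case $k>g$}

Let $\varphi$ be an automorphism of $R$ that preserves degrees and fixes $A$
pointwise. Then $\Lambda_n=\varphi L_n\varphi^{-1}$ is a homogeneous lift. By
(\ref{e-ker}), the kernel of the $R$-linear map $z^{n+1}\mapsto\Lambda_n$ on
$R[z]$ is the ideal generated by $P\,\varphi(U)$. Therefore the lift determines
$\varphi(U)$. For each $d\le0$ we construct a family $\varphi_\tau$ in which
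$\varphi_\tau(U)$ is a nonconstant holomorphic function of $\tau$. Such a family
gives uncountably many lifts.

If $d=0$, then $W$ is monic of degree $k$. From (\ref{e-DUV}) we get
$$
D_1U=-2V,\qquad D_1V=W-U,\qquad D_1W=2V.
$$
So $D_1$ is a linear field of degree $0$. We take $\varphi_\tau=\exp(\tau D_1)$,
for which
$$
\varphi_\tau(U)=\tfrac12(U+W)+\tfrac12(U-W)\cosh2\tau-V\sinh2\tau.
$$

If $d<0$, then $W$ has degree less than $k$ in $z$. For any $h\in R$ the formula
\begin{equation}\label{e-aut}
(U,V,W)\mapsto(U-2hV-h^2W,\ V+hW,\ W)
\end{equation}
defines a map $M\to M$ that preserves $P$. It preserves the grading when
$\deg h=-d$.

For $d=-1$ the polynomial $W$ is monic of degree $k-1$, and we take $h=\tau V_1$
with $\tau\ne-1$. The map (\ref{e-aut}) multiplies $V_1$ by $1+\tau$. Its inverse
is the map of the same form with parameter $-\tau/(1+\tau)$.

For $d\le-2$ the polynomial $W$ has degree at most $k-2$, so (\ref{e-aut})
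preserves $V_1$. We take $h=\tau V_1p_1^{-d-1}$, which has degree $-d$. The
inverse map has parameter $-\tau$.

In both cases the derivative of $\varphi_\tau(U)$ at $\tau=0$ is nonzero.

\medskip

These examples and Theorem~\ref{t-uniq} prove the main result.

\begin{The}\label{t-main}
Let $N\ge3$, $1\le k\le N$ and $g=\left[\frac{N-1}2\right]$. The homogeneous
polynomial lift of $\cW_{-1}$ to $M_{N,k}$ is unique if and only if
$g\ge\max(k,2)$. There are exactly two such lifts for $(N,k)=(3,1)$, exactly three
for $(N,k)=(4,1)$, and uncountably many for $k>g$.
\end{The}

\begin{Rem}
For $N=3,4$ the lifts above with $k=1$ and $k=2$ restrict to distinct homogeneous
lifts on the bundles $\mathcal E_{N,0}$ and $\mathcal E^2_{N,0}$ of \cite{BM}. So
Theorems 4 and 6 of \cite{BM} need the hypothesis $N\ge5$. The construction of
the polynomial Lie algebras and Hamiltonian systems in \cite{BM} is not affected.
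For $k>g$ we do not claim that the families above contain all lifts.
\end{Rem}

\section{Nonhomogeneous Lifts and Flat Connections}

For $k\le g$ let $\widehat R$ be the ring of formal power series on $M$ at the
origin. A \emph{formal lift} is defined in the same way as a lift, with
coefficients in $\widehat R$. Every polynomial lift is a formal lift, and so is
every lift that is holomorphic near the origin.

\begin{The}\label{t-formal}
Let $g\ge\max(k,2)$.

\textup{1.} For every formal lift $(\Lambda_n)$ there is a unique continuous
automorphism $\varphi$ of $\widehat R$ such that $\varphi$ fixes $A$ pointwise,
$\varphi-\mathrm{id}$ raises degrees, and $\Lambda_n=\varphi L_n\varphi^{-1}$ for
all $n$.

\textup{2.} If $(\Lambda_n)$ is a polynomial lift and $\Lambda_0$ acts locally
finitely on $R$, then $\Lambda_n=L_n$ for all $n$.
\end{The}

\begin{proof}
The homogeneous components of $\Lambda_0-L_0$ are vertical polynomial fields. By
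Theorem~\ref{t-alg} their degrees are at least $d>0$. Once $\Lambda_0=L_0$, the
relation $[L_0,\Lambda_n]=n\Lambda_n$ shows that $\Lambda_n$ is homogeneous, hence
polynomial, and Theorem~\ref{t-uniq} applies.

1. We normalize $\Lambda_0$ by the method of Poincar\'e and Dulac. Let $\xi$ be the
lowest component of $\Lambda_0-L_0$, of degree $m$, and put $\theta=\frac2m\xi$.
The automorphism $e^\theta$ fixes $A$, so it transforms lifts into lifts. Since
$[\theta,L_0]=-\xi$, the field $e^\theta\Lambda_0e^{-\theta}-L_0$ has components
only in degrees greater than $m$. The successive conjugations converge in
$\widehat R$ and bring $\Lambda_0$ to $L_0$. This proves existence. An automorphism
that commutes with $L_0$ preserves degrees, which proves uniqueness.

2. Suppose that $\Lambda_0\ne L_0$. Let $\xi$ be the highest component of
$\Lambda_0-L_0$, of degree $m$. For homogeneous $F\in R$, the polynomial $\xi^jF$
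is the component of $\Lambda_0^jF$ of degree $\deg F+jm$. By local finiteness it
vanishes for large $j$. So the trajectories of $\xi$ are polynomial maps from $\C$
to the fibres of $\pi$.

Let $\Delta(P)\neq0$. A point of $\pi^{-1}(P)$ defines the divisor
$\{U(X)=0,\ Y=V(X)\}$ on the curve, so the Abel map sends this fibre to the
Jacobian. The forms $\omega_{z^i}$ with $i<k\le g$ are pull-backs of holomorphic
forms on the Jacobian. Every morphism from $\C$ to an Abelian variety is
constant. Hence $\omega_{z^i}(\xi)=0$ for $i<k$, and $\xi=0$, a contradiction.
\end{proof}

\begin{Cor}\label{c-flat}
For $k\le g$ the space $M_{N,k}$ has a flat logarithmic connection if and only if
$g=1$.
\end{Cor}

\begin{proof}
For $g=1$ such connections were constructed in Section~5. Let $g\ge2$ and suppose
that $\nabla$ is flat. Put $P_0=1$. The Newton fields satisfy
$\sum_{j=0}^NP_j\cL_{N-1-j}=0$, so the lift $\Lambda_n=\nabla\cL_n$ satisfies
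$\sum_jP_j\Lambda_{N-1-j}=0$. The automorphism $\varphi$ of
Theorem~\ref{t-formal} fixes the $P_j$. Hence $L(P)=\sum_jP_jL_{N-1-j}=0$,
contrary to (\ref{e-ker}).
\end{proof}

In particular, the vertical terms in the commutators of the horizontal fields of
genus two in \cite{B16}, and of their analogues in higher genus, cannot all be
removed by adding polynomial vertical fields to the generators. We leave open
whether, for $g\ge\max(k,2)$, the hypothesis of local finiteness in
Theorem~\ref{t-formal} can be omitted.

\end{document}
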